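\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbb #1}}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Non-local Poisson structures and current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every non-degenerate non-local Poisson structure $H$ in one space variable, of any order and in any number of dependent variables, is near a generic point a Dirac reduction of a current algebra tensored with a $\beta\gamma$-system. The underlying quadratic Lie algebra is finite dimensional and is determined by $H$. As an application, every bi-Hamiltonian equation with a non-degenerate pencil has a zero curvature representation built from these Lie algebras. We also prove the Darboux theorem for dispersive deformations of non-local Poisson structures of hydrodynamic type: each of them is a Dirac reduction of the constant structure $\partial$. We classify the infinitesimal deformations of Ferapontov's structures, which, unlike in the local case, need not be trivial.
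\end{abstract}

\maketitle

\section{Introduction}

A \emph{non-local Poisson structure} in the variables $u=(u_1,\dots,u_\ell)$ is a skewadjoint $\ell\times\ell$ matrix $H$ of rational pseudodifferential operators in $\partial=\frac{d}{dx}$, such that the bracket
$$
\{\tint f,\tint h\}=\int\frac{\delta h}{\delta u}\cdot H\frac{\delta f}{\delta u}
$$
satisfies the Jacobi identity \cite{DSK13}. It is called \emph{local} if $H$ is a differential operator, and \emph{non-degenerate} if $H$ is invertible. Non-local structures are ubiquitous in the theory of integrable PDE's. They occur already for the non-linear Schr\"odinger and the Krichever--Novikov equations.

There are two basic local models. The first is the \emph{$\beta\gamma$-system}, in the variables $(u,p)$. The second is the \emph{current algebra}, in a variable $v$ with values in a \emph{quadratic} Lie algebra $\mf g$, i.e. a finite dimensional Lie algebra with a non-degenerate invariant symmetric bilinear form. Their Poisson structures are
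\begin{equation}\label{eq:models}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\qquad\text{and}\qquad
\partial+\ad v\,.
\end{equation}
Imposing second class constraints on a Poisson structure produces a new one, called its \emph{Dirac reduction}, which is usually non-local \cite{DSKV14}. For example, the Drinfeld--Sokolov structures \cite{DS85} are reductions of current algebras. Ferapontov's structures of hydrodynamic type \cite{Fer91},
\begin{equation}\label{eq:fer}
H=g(u)\partial+b(u,u')+\sum_{a=1}^m w_a\,\partial^{-1}\circ w_a^T\,,
\end{equation}
where $b$ and the columns $w_a$ are linear in $u'$, are reductions of the constant structure $\partial$ in $\ell+m$ variables \cite{Fer92}.

The present paper deals with the converse, which is the form that the Darboux problem takes for non-local structures: does every non-degenerate Poisson structure come from the models \eqref{eq:models}?

As far as we know, normal forms were available only under restrictions on the order or on the non-local part. For local structures they are known in hydrodynamic type \cite{DN83}, and for scalar operators of low order \cite{Olv88,DSKW10}; a canonical form of homogeneous operators was obtained recently in \cite{CV26}. Dispersive deformations of local structures of hydrodynamic type are trivial \cite{Get02,DMS05,DZ01}. In the non-local case, canonical forms of \eqref{eq:fer} were found in \cite{Fer92,MN01}. Maltsev \cite{Mal05} described the symplectic operators whose non-local part is a sum of terms $f\partial^{-1}\circ h$. Liu and Zhang \cite{LZ11} classified, up to reciprocal transformations, the deformations whose non-local part is $u'\partial^{-1}\circ X^T+X\partial^{-1}\circ u'^T$; see \cite{LSV24} for pencils of this kind.

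Our method comes from the work of De Sole and Kac \cite{DSK12} on a differential operator $K$ whose coefficients do not depend on $u$. They show that the finite dimensional space $\operatorname{Ker}K$ carries a non-degenerate symmetric form, given by the boundary term in the integration by parts. They also show that the variational Poisson cohomology of $K$ is transitive: a class which vanishes on this space (an ``essential'' class) is zero. It follows that the cohomology is the Grassmann algebra of $\operatorname{Ker}K$ modulo constants, with its Poisson bracket. Note that a cubic element $c$ of this algebra with $\{c,c\}=0$ is the same as a quadratic Lie algebra structure on $\operatorname{Ker}K$.

We apply this idea to the operator $H$ itself, with arbitrary coefficients. The non-local part of $H^{-1}$ is described by a finite dimensional space, dual to the kernel of $H$, with a symmetric form. The Jacobi identity provides a cubic element on this space, and a transitivity property shows that it is a Lie bracket. What is not seen by this space is local and exact.

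The first main result is Theorem \ref{thm:main}. It states that, for every non-degenerate non-local Poisson structure $H$, near a generic point we have
\begin{equation}\label{eq:main}
H^{-1}=D_P-D_P^*+D_R^*\circ(\partial+\ad R)^{-1}\circ D_R\,.
\end{equation}
Here $P$ is a column of $\ell$ differential functions, $R$ is a differential function with values in a quadratic Lie algebra $\mf g$, and $D_P$, $D_R$ are their Frechet derivatives. Equivalently, $H$ is the Dirac reduction of the models \eqref{eq:models} by the constraints $p=P$, $v=R$. The smallest such $\mf g$ is unique, and $R$ is unique up to gauge equivalence. For example, if $H=-\frac12\partial^3+2u\partial+u'$, then $\mf g=\mf{sl}_2$, $R=f+ue$ and $P=0$.

Applied to a pencil $H-zK$, this gives a zero curvature representation for every bi-Hamiltonian equation with a non-degenerate pencil (Theorem \ref{thm:zcr}). The Lax equation of a recursion operator is classical \cite{Olv93}. The new point is that the Lax matrix takes values in a quadratic Lie algebra, whose current algebra produces the pencil via \eqref{eq:main}.

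The second main result, Theorem \ref{thm:darboux}, concerns formal dispersive deformations of \eqref{eq:fer}. It states that each of them is a Dirac reduction of the constant structure $\partial$ in $\ell+m$ variables. This contains the theorems of \cite{Fer92} and of \cite{Get02,DMS05,DZ01} as the two extreme cases. In Corollary \ref{cor:inf} we deduce the classification of infinitesimal deformations of \eqref{eq:fer}.

Some further ingredients are borrowed. Lemma \ref{lem:minimal} is a differential version of the minimal realization of linear systems theory. The radial gauge argument in Section \ref{sec:proof} is the usual proof of local triviality of a transitive Lie algebroid \cite{Mac05}. Finite dimensional Lie algebras were attached to $W$-algebras in \cite{BW92}. All our results are local and holomorphic, and we do not treat degenerate structures.

\section{Non-local Poisson structures}

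\subsection{Differential functions and forms}

Let $\mc J^n$ be the complex affine space with coordinates $x$ and $u_i^{(k)}$, $1\le i\le\ell$, $0\le k\le n$. Fix a domain $U\subset\mc J^n$. Let $\mc V$ (resp. $\mc K$) consist of the functions which are holomorphic (resp. meromorphic) on the preimage of $U$ in some $\mc J^{n'}$, $n'\ge n$. To \emph{shrink} $U$ means to replace it by a polydisc contained in such a preimage. We do this only to avoid proper analytic subsets, or to make $U$ small, so the polydisc can be centered at a generic point.

We denote by $\partial$ the total derivative, by $\tint$ the quotient map $\mc K\to\mc K/\partial\mc K$, and we let $\mc D=\mc K[\partial]$. The Frechet derivative of a column $f$ is the matrix $(D_f)_{ai}=\sum_k\frac{\partial f_a}{\partial u_i^{(k)}}\partial^k$. A column $X\in\mc K^\ell$ acts as an evolutionary vector field, $X(f)=D_fX$, and it acts on operators through their coefficients. For columns with entries in a supercommutative algebra we write $a\cdot b=\sum_ia_ib_i$. The sign $\equiv$ denotes congruence modulo the image of $\partial$.

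Let $\Omega=\bigoplus_q\Omega^q$ be the Grassmann algebra over $\mc K$ on the generators $\delta u_i^{(k)}$. It has the commuting derivations $\partial$ (even) and $\delta$ (odd). We identify a matrix differential operator $\xi$ with $\ell$ columns with the column of $1$-forms $\xi\,\delta u$; thus $D_f=\delta f$. The map
$$
S_0\mapsto\omega(S_0)=\tfrac12\,\delta u\cdot S_0\,\delta u
$$
identifies skewadjoint differential operators with $\Omega^2/\partial\Omega^2$, and $\omega(D_P-D_P^*)\equiv-\delta(P\cdot\delta u)$.

\begin{lemma}\label{lem:inj}
Let $\mc M$ be a free $\mc D$-module, let $A$ be a square matrix over $\mc K$, and let $q\geq1$. Then $\partial+A$ is injective on columns with entries in $\Lambda^q_{\mc K}\mc M$. In particular this holds for columns of $q$-forms.
\end{lemma}
\begin{proof}
Choose a basis $\varphi_i$ of $\mc M$, and grade $\Lambda^q\mc M$ by the total number of derivatives applied to the $\varphi_i$. Identify $\mc M^{\otimes q}$ with a space of arrays of polynomials in $\lambda_1,\dots,\lambda_q$. The top degree part of $\partial+A$ is then the multiplication by $\lambda_1+\dots+\lambda_q$.
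\end{proof}

The next lemma is the well known exactness of the variational complex \cite{Olv93}.

\begin{lemma}\label{lem:exact}
Let $U$ be a polydisc, and let all coefficients lie in $\mc V$. If $\delta\omega(S_0)\equiv0$, then $S_0=D_P-D_P^*$ for some $P\in\mc V^\ell$. If $\delta(P\cdot\delta u)\equiv0$, then $P=\frac{\delta f}{\delta u}$ for some $f\in\mc V$.
\end{lemma}
\begin{proof}
If $\delta\omega=\partial Y$, then $\delta Y=0$ by Lemma \ref{lem:inj}. By the Poincar\'e lemma $Y=\delta Z$, and then $\omega-\partial Z$ is $\delta$-exact. It remains to integrate by parts.
\end{proof}

\subsection{The Jacobi identity}\label{sec:jacobi}

Rational operators form the skew field $\mc K(\partial)\subset\mc K((\partial^{-1}))$ of fractions of $\mc D$. A fractional decomposition $H=B_1B_2^{-1}$, where $B_1,B_2$ are matrices over $\mc D$, is \emph{minimal} if $L_1B_1+L_2B_2=1$ for some matrices $L_1,L_2$ over $\mc D$ \cite{CDSK14}. In this case let
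$$
\mc L_H=\{B_2F\oplus B_1F\mid F\in\mc K^\ell\}\,,
\qquad
\langle\alpha\oplus X,\beta\oplus Y\rangle=\tint(\alpha\cdot Y+\beta\cdot X)\,.
$$
By \cite[Sec.~6]{DSK13}, a skewadjoint $H$ is a non-local Poisson structure if and only if $\mc L_H$ is a Dirac structure in the sense of \cite{Dor93}. This means that $\mc L_H$ is maximal isotropic and closed under the Courant--Dorfman product. For $e_k=\alpha_k\oplus X_k$ this product satisfies
$$
\langle e_1\circ e_2,e_3\rangle=\langle X_1(e_2),e_3\rangle-\langle X_2(e_1),e_3\rangle+\langle X_3(e_1),e_2\rangle\,,
$$
where the vector fields act componentwise. Hence, by isotropy, the Jacobi identity reads
\begin{equation}\label{eq:courant}
\sum_{\rm cyclic}\langle X_1(e_2),e_3\rangle=0
\qquad\text{for all } e_1,e_2,e_3\in\mc L_H\,.
\end{equation}

Let $H$ be non-degenerate, and let $S=H^{-1}$. Denote by $\mc D^\ell$ the module of rows, and consider the left $\mc D$-module
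\begin{equation}\label{eq:M}
\mc M=\mc D^\ell+\mc D^\ell S\subset\mc K(\partial)^\ell\,.
\end{equation}
Clearing the denominators of $S$ embeds $\mc M$ in a free module. Hence $\mc M$ is free, of rank $\ell$. Write $\mc M=\mc D^\ell B_1^{-1}$. Then $B_1$ and $B_2=SB_1$ are differential operators, and \eqref{eq:M} says that $H=B_1B_2^{-1}$ is a minimal decomposition. We call
$$
N=\dim_{\mc K}\mc M/\mc D^\ell=\dim_{\mc K}\mc D^\ell/\mc D^\ell B_1<\infty
$$
the \emph{degree} of $H$. It is the number of independent solutions of $B_1F=0$ in a sufficiently large differential field. If $H$ is a differential operator of order $n$ with invertible leading coefficient, then $N=n\ell$.

\subsection{Dirac reduction}

Let $\tilde H$ be a non-degenerate Poisson structure in the variables $(u,y)$, and consider the constraints $y=f$, where $f$ is a column of differential functions of $u$. In the variables $(u,y-f)$ we write $\tilde H$ as a $2\times2$ block matrix, and we evaluate it at $y=f$. If the lower right block is invertible, its Schur complement is a non-local Poisson structure in the variables $u$, called the Dirac reduction of $\tilde H$ \cite{DSKV14}.

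In these variables, the upper left block of $\tilde H^{-1}$ is
\begin{equation}\label{eq:pullback}
\begin{pmatrix}1&D_f^*\end{pmatrix}\circ\tilde H^{-1}\big|_{y=f}\circ\begin{pmatrix}1\\D_f\end{pmatrix}.
\end{equation}
By the formula for the inverse of a block matrix, the Dirac reduction is defined if and only if \eqref{eq:pullback} is invertible, and then it is the inverse of \eqref{eq:pullback}.

Given a quadratic Lie algebra $\mf g$, we identify it with $\mb C^{\dim\mf g}$ by an orthonormal basis. In Section \ref{sec:proof} we will prove the following

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] Let $H$ be a non-degenerate non-local Poisson structure of degree $N$. After shrinking $U$, there exist a quadratic Lie algebra $\mf g$ of dimension $N$, and elements $R\in\mf g\otimes\mc V$, $P\in\mc V^\ell$, such that \eqref{eq:main} holds.
\item[(b)] For arbitrary $\mf g,R,P$, if the RHS of \eqref{eq:main} is invertible, then its inverse is a non-local Poisson structure. It is the Dirac reduction of the direct sum of the structures \eqref{eq:models} by the constraints $p=P$, $v=R$.
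\item[(c)] If \eqref{eq:main} also holds for $\tilde{\mf g},\tilde R,\tilde P$, then $\dim\tilde{\mf g}\geq N$. In case of equality, after shrinking $U$, we have
$$
\tilde R=\Ad(\gamma)\phi_0R-(\partial\gamma)\gamma^{-1}\,,
$$
where $\phi_0:\mf g\to\tilde{\mf g}$ is an isomorphism of quadratic Lie algebras, and $\gamma$ is a differential function with values in a Lie group of $\tilde{\mf g}$.
\end{enumerate}
\end{theorem}

\section{Presentations of a non-local operator}

\subsection{The $3$-form of a presentation}

A \emph{presentation} of a skewadjoint operator $S$ is a triple $(S_0,\xi,C)$ of matrix differential operators, with $S_0$ and $C$ skewadjoint and $C$ invertible as a pseudodifferential operator, such that
$$
S=S_0+\xi^*\circ C^{-1}\circ\xi\,.
$$
Adjoin to $\Omega$ a column $\rho$ of odd differential variables, and consider the element
$$
\Phi=\omega(S_0)+\xi\cdot\rho+\tfrac12\,\rho\cdot C\rho\,.
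$$
Its variation along $\dot\rho$ is congruent to $\dot\rho\cdot(C\rho-\xi)$. Let $\mc N=\bigoplus_q\mc N^q$ be the quotient by the differential ideal generated by the entries of $C\rho-\xi$. Applying $\delta$ to $\Phi$, with $\rho$ held constant, we get the element
\begin{equation}\label{eq:T}
T=\delta\omega(S_0)+\delta\xi\cdot\rho-\tfrac12\,\rho\cdot(\delta C)\rho\in\mc N^3\,.
\end{equation}

We will change presentations by the following \emph{moves}. Let $Q$ be a differential operator whose inverse is a differential operator, and let $a$ be a column of $1$-forms. Put
\begin{equation}\label{eq:move}
\tilde C=QCQ^*\,,\qquad \tilde\xi=Q\xi+\tilde Ca\,,\qquad \tilde\rho=(Q^*)^{-1}\rho+a\,.
\end{equation}
Then $\tilde\xi^*\tilde C^{-1}\tilde\xi-\xi^*C^{-1}\xi$ is a differential operator, so we get a presentation $(\tilde S_0,\tilde\xi,\tilde C)$ of $S$, with the same algebra $\mc N$.

\begin{lemma}\label{lem:move}
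A move does not change the class of $T$ in $\mc N^3/\partial\mc N^3$.
\end{lemma}
\begin{proof}
Substituting \eqref{eq:move} gives $\tilde\Phi\equiv\Phi$. The two extensions of $\delta$, which annihilate $\rho$ and $\tilde\rho$ respectively, differ by a variation of $\rho$. It maps $\Phi$ to an element congruent to $\pm\dot\rho\cdot(C\rho-\xi)$, which vanishes in $\mc N$.
\end{proof}

A \emph{solution} is a pair $s=(X,G)$ of columns over $\mc K$ such that $CG=\xi X$. Substituting $\delta u\mapsto X$, $\rho\mapsto G$, we view elements of $\mc N^q$ as skewsymmetric $q$-linear forms on solutions. To $s$ we attach the element $e=(S_0X+\xi^*G)\oplus X$ of the graph of $S$.

\begin{lemma}\label{lem:courant}
For any three solutions we have $\sum_{\rm cyclic}\langle X_1(e_2),e_3\rangle=-\tint T(s_1,s_2,s_3)$.
\end{lemma}
\begin{proof}
Let $Z$ be an evolutionary vector field, and expand $\langle Z(e_2),e_3\rangle$. The two terms containing $S_0$ and $Z(X_2)$ cancel. The term containing $Z(G_2)$ is
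\begin{align*}
\tint X_3\cdot\xi^*Z(G_2)&=-\tint G_3\cdot CZ(G_2)\\
&=-\tint G_3\cdot\big(Z(\xi)X_2+\xi Z(X_2)-Z(C)G_2\big)\,.
\end{align*}
Its middle summand cancels with $\tint\xi^*G_3\cdot Z(X_2)$. Hence $\langle Z(e_2),e_3\rangle$ equals
$$
\tint\big(X_3\cdot Z(S_0)X_2+G_2\cdot Z(\xi)X_3-G_3\cdot Z(\xi)X_2+G_3\cdot Z(C)G_2\big)\,.
$$
This is $-\tint Z(\Phi)(s_2,s_3)$, where $Z$ acts on the coefficients of $\Phi$. It remains to note that $T(s_1,s_2,s_3)=\sum_{\rm cyclic}X_1(\Phi)(s_2,s_3)$.
\end{proof}

\subsection{The inner product associated to $H$}

Let $H$ be skewadjoint and non-degenerate, of degree $N$, and let $S=H^{-1}$. A presentation of $S$ is called \emph{minimal} if
$$
C=\nabla:=\partial+A\,,
$$
where $A$ is a skewsymmetric $N\times N$ matrix over $\mc K$.

\begin{lemma}\label{lem:minimal}
\begin{enumerate}
\item[(a)] After shrinking $U$, a minimal presentation exists.
\item[(b)] Any presentation with $C=\partial+A$ has size at least $N$. For a minimal one, the rows of $\nabla^{-1}\xi$ form a basis of $\mc M/\mc D^\ell$, so that $\mc N=\Lambda_{\mc K}\mc M$.
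\item[(c)] Any two minimal presentations differ by a move in which $Q$ is an orthogonal matrix over $\mc K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\rho$ be an $N\times\ell$ matrix whose rows lie in $\mc M$, have negative order, and form a basis of $\mc M/\mc D^\ell$. Then $\partial\circ\rho=\xi-A\rho$, and the negative order part of $S$ is $S_-=\beta\rho$, where $\xi,A,\beta$ are matrices over $\mc K$. Thus $S_-=\beta(\partial+A)^{-1}\xi$. Since $S_-$ is skewadjoint,
$$
S_-=\xi^T\hat\rho\,,\qquad\text{where}\quad\hat\rho=(\partial-A^T)^{-1}\beta^T\,.
$$
The rows of $\hat\rho$ and $\mc D^\ell$ span over $\mc K$ a $\mc D$-module containing the rows of $S$, hence containing $\mc M$. Comparing dimensions, we get $\hat\rho=\eta\rho$ for an invertible matrix $\eta$ over $\mc K$. It follows that $\beta=\xi^T\eta$. The equation $(\partial-A^T)\circ\eta\rho=\beta^T$ now gives
\begin{equation}\label{eq:eta}
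\partial(\eta)=\eta A+A^T\eta\,,\qquad \eta\xi=\eta^T\xi\,.
\end{equation}

We observe that a solution $\zeta$ of the first equation in \eqref{eq:eta} with $\zeta\xi=0$ is zero. Indeed, $(\partial-A^T)\circ\zeta\rho=\zeta\xi=0$, so $\zeta\rho=0$. Taking $\zeta=\eta-\eta^T$, we see that $\eta$ is symmetric. After shrinking $U$ we can change the basis $\rho$ so that $\eta=1$. Then $A$ is skewsymmetric and $S_-=\xi^T\nabla^{-1}\xi$.

(b) The rows of $C^{-1}\xi$ and $\mc D^\ell$ span a $\mc D$-module containing $\mc M$, and we compare dimensions as above.

(c) By moves with $Q=1$ we may assume that $\xi$ and $\tilde\xi$ have order zero. By (b), $\tilde\nabla^{-1}\tilde\xi=\phi\nabla^{-1}\xi$ for an invertible matrix $\phi$ over $\mc K$. Applying $\partial$ gives $\tilde\nabla=\phi\nabla\phi^{-1}$ and $\tilde\xi=\phi\xi$. As $A$ and $\tilde A$ are skewsymmetric, $\zeta=\phi^T\phi-1$ solves the first equation in \eqref{eq:eta}. Comparing the two expressions for $S_-$, we get $\zeta\xi=0$. Hence $\zeta=0$.
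\end{proof}

The matrix $\eta$ plays, for an arbitrary $H$, the role of the bilinear form on the kernel constructed in \cite{DSK12}.

\begin{proposition}\label{prop:T}
If $H$ is a non-degenerate non-local Poisson structure, then $T\equiv0$ for every minimal presentation of $H^{-1}$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:minimal}(b), $\mc N$ is the Grassmann algebra on the derivatives of $\varphi=B_1^{-1}\delta u$. Substituting any $F\in\mc K^\ell$ for $\varphi$ gives a solution, and the corresponding element is $e=B_2F\oplus B_1F\in\mc L_H$. Let $T_\varphi=\frac{\delta T}{\delta\varphi}\in(\mc N^2)^\ell$. By \eqref{eq:courant} and Lemma \ref{lem:courant},
$$
0=\tint T(F_1,F_2,F_3)=\tint F_1\cdot T_\varphi(F_2,F_3)
$$
for all $F_1,F_2,F_3$. The pairing $\tint F\cdot G$ is non-degenerate \cite{BDSK09}, so $T_\varphi=0$. By Euler's formula, $3T\equiv\varphi\cdot T_\varphi=0$.
\end{proof}

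\section{The Lie algebra of a Poisson structure}

\subsection{Transitivity}

Let $H$ be a non-degenerate non-local Poisson structure, and fix a minimal presentation of $H^{-1}$. Then $\mc N=\Omega\otimes\Lambda(\rho_1,\dots,\rho_N)$, with $\partial\rho=\xi-A\rho$. For $Y\in\mc N$, let $\grad Y$ be the column of left derivatives $\partial Y/\partial\rho_a$. Using the skewsymmetry of $A$ and \eqref{eq:T}, we find
\begin{equation}\label{eq:grad}
\grad(\partial Y)=\nabla\grad Y\,,\qquad \grad T=\delta\xi-(\delta A)\rho\,.
\end{equation}

\begin{proposition}\label{prop:trans}
\begin{enumerate}
\item[(a)] A homogeneous derivation of $\mc N$ of non-negative degree, which commutes with $\partial$ and vanishes on $\Omega$, is zero.
\item[(b)] The differential $\delta$ extends uniquely to an odd derivation of $\mc N$ of degree $1$ commuting with $\partial$. We have $\delta^2=0$ and
\begin{equation}\label{eq:deltarho}
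\delta\rho=F-\Gamma\rho-\tfrac12[\rho,\rho]\,.
\end{equation}
Here $F$ is a column of $2$-forms, $\Gamma$ is a skewsymmetric matrix of $1$-forms, and $[\,,]$ is a $\mc K$-bilinear map on $\mc K^N$ such that $a\cdot[b,c]$ is totally skewsymmetric.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) If $Z$ is such a derivation, then applying it to $\nabla\rho=\xi$ gives $\nabla Z(\rho)=0$. Hence $Z(\rho)=0$ by Lemma \ref{lem:inj}.

(b) By Proposition \ref{prop:T} we have $T=\partial Y$ with $Y\in\mc N^3$. Define $\delta\rho=\grad Y$. Expanding $Y$ in powers of $\rho$ gives \eqref{eq:deltarho}. By \eqref{eq:grad},
\begin{equation}\label{eq:commute}
\nabla(\delta\rho)=\delta\xi-(\delta A)\rho\,,
\end{equation}
which says that $\delta$ commutes with $\partial$. Uniqueness and the equation $\delta^2=0$ follow from (a).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

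Part (b) is formula \eqref{eq:pullback}, applied to $y=(p,v)$ and $f=(P,R)$.

To prove (a), adjoin to $\mc N$ an odd variable $\dd x$, and let $\dd=\delta+\dd x\,\partial$. Then $\dd^2=0$. On $\Omega[\dd x]$ this is the de Rham differential of the jet space, where $\delta u_i^{(k)}=\dd u_i^{(k)}-u_i^{(k+1)}\dd x$. By \eqref{eq:deltarho},
\begin{equation}\label{eq:drho}
\dd\rho=\hat F-\hat\Gamma\rho-\tfrac12[\rho,\rho]\,,
\qquad \hat F=F+\dd x\,\xi\,,\quad \hat\Gamma=\Gamma+\dd x\,A\,.
\end{equation}
Shrink $U$ so that $\hat F$, $\hat\Gamma$ and the coefficients of $[\,,]$ are holomorphic forms on the finite dimensional polydisc $U$. Let $E$ be the Euler vector field at the center of $U$.

Parallel transport along rays gives a holomorphic orthogonal matrix $\phi$ such that, after replacing $\rho$ by $\phi\rho$, we have $\iota_E\hat\Gamma=0$. The Lie derivative $L_E$ is invertible on holomorphic forms of positive degree. Define a column of $1$-forms by $\mc A=-L_E^{-1}\iota_E\hat F$, so that $\iota_E\mc A=0$. For $\sigma=\rho+\mc A$ we get
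$$
\dd\sigma=\hat F_1-\hat\Gamma_1\sigma-\tfrac12[\sigma,\sigma]\,,
$$
where
$$
\hat\Gamma_1=\hat\Gamma-[\mc A,\,\cdot\,]\,,\qquad
\hat F_1=\hat F+\dd\mc A+\hat\Gamma\mc A-\tfrac12[\mc A,\mc A]\,.
$$
By construction $\iota_E\hat\Gamma_1=0$ and $\iota_E\hat F_1=\iota_E\hat F+L_E\mc A=0$.

Extend $\iota_E$ as an odd derivation by $\iota_E\sigma=0$. Then $L=\dd\,\iota_E+\iota_E\,\dd$ extends $L_E$, commutes with $\dd$, and annihilates $\sigma$. Therefore it annihilates $\dd\sigma$. So $L_E$ annihilates $\hat F_1$, $\hat\Gamma_1$ and the coefficients of $[\,,]$. Hence $\hat F_1=0$, $\hat\Gamma_1=0$, the bracket has constant coefficients, and
\begin{equation}\label{eq:MC}
\dd\sigma+\tfrac12[\sigma,\sigma]=0\,.
\end{equation}
The equation $\dd^2\sigma=0$ is the Jacobi identity for $[\,,]$. We have thus obtained a quadratic Lie algebra $\mf g=\mb C^N$.

Write $\mc A=a+\dd x\,R$, with $a\in(\Omega^1)^N$ and $R\in\mf g\otimes\mc V$, and let $\varrho=\rho+a$. Equation \eqref{eq:MC} is equivalent to
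\begin{equation}\label{eq:MC2}
\partial\varrho+[R,\varrho]=\delta R\,,\qquad\delta\varrho=-\tfrac12[\varrho,\varrho]\,.
\end{equation}
The passage from the original $\rho$ to $\varrho$ is a move. By the first equation in \eqref{eq:MC2}, the new presentation is $(S_1,D_R,\partial+\ad R)$, for some differential operator $S_1$. By invariance of the bilinear form, its $3$-form is
$$
T=\delta\omega(S_1)-\tfrac12\,\varrho\cdot[\delta R,\varrho]
=\delta\omega(S_1)-\tfrac16\,\partial\big(\varrho\cdot[\varrho,\varrho]\big)\,.
$$
By Lemma \ref{lem:move}, $\delta\omega(S_1)=\partial Y_1$ for some $Y_1\in\mc N^3$. By \eqref{eq:grad} and Lemma \ref{lem:inj} we have $\grad Y_1=0$, i.e. $Y_1\in\Omega^3$. After shrinking $U$, Lemma \ref{lem:exact} gives $S_1=D_P-D_P^*$. This proves (a).

The inequality in (c) is Lemma \ref{lem:minimal}(b). Suppose that $\dim\tilde{\mf g}=N$, and let $\tilde\varrho=(\partial+\ad\tilde R)^{-1}\delta\tilde R$. By Lemma \ref{lem:minimal}(c), $\tilde\varrho\in\phi\varrho+(\Omega^1)^N$ for an orthogonal matrix $\phi$. Both $\delta\tilde\varrho$ and $-\frac12[\tilde\varrho,\tilde\varrho]$ solve the equation $(\partial+\ad\tilde R)Z=-[\delta\tilde R,\tilde\varrho]$, so they are equal by Lemma \ref{lem:inj}. Hence $\tilde\sigma=\tilde\varrho+\dd x\,\tilde R$ satisfies \eqref{eq:MC} in $\tilde{\mf g}$.

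We have $\tilde\sigma=\phi\sigma+b$, where $b$ is a column of $1$-forms on the jet space. Substitute this in \eqref{eq:MC} and compare the terms of degree $2$, $1$, $0$ in $\sigma$. We find that $\phi$ takes values in Lie algebra isomorphisms $\mf g\to\tilde{\mf g}$, and that
$$
\dd\phi=-(\ad b)\phi\,,\qquad\dd b+\tfrac12[b,b]=0\,.
$$
On a polydisc, the second equation gives $b=-(\dd\gamma)\gamma^{-1}$. The first then gives $\phi=\Ad(\gamma)\phi_0$, with $\phi_0$ constant. Taking the coefficient of $\dd x$ in $\tilde\sigma=\phi\sigma+b$ proves (c). \qed

\begin{remark}
If we adjoin a group valued solution of $\gamma^{-1}\partial\gamma=R$, then \eqref{eq:MC2} is solved by $\varrho=\gamma^{-1}\delta\gamma$, and $H^{-1}$ becomes local. For the second Poisson structure of the KdV equation this was observed by Wilson \cite{Wil88}.
\end{remark}

\subsection{Zero curvature representations}

An evolutionary vector field $X$ \emph{preserves} $H$ if $X(H)=D_XH+HD_X^*$. Hamiltonian vector fields have this property, so the next theorem applies to any equation $\frac{du}{dt}=X$ which is Hamiltonian for both $H$ and $K$.

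\begin{theorem}\label{thm:zcr}
Let $H_z=H-zK$ be a pencil of non-local Poisson structures, non-degenerate for generic $z$, and let $X$ preserve $H$ and $K$. After shrinking $U$, and for $z$ in a small generic disc, the data $\mf g_z$, $R(z)$ of Theorem \ref{thm:main} for $H_z$ can be chosen holomorphic in $z$, and the following holds.
\begin{enumerate}
\item[(a)] There exist $V(z)\in\mf g_z\otimes\mc V$ and a derivation $\Delta_z$ of $\mf g_z$, holomorphic in $z$, such that $\frac{du}{dt}=X$ implies
$$
\Big[\,\partial+R(z)\,,\ \frac{d}{dt}+V(z)-\Delta_z\Big]=0
\qquad\text{in}\quad\mf g_z\rtimes\mb C\Delta_z\,.
$$
\item[(b)] Suppose that $H$ and $K$ are differential operators, and that $H_z^{-1}K$ is not. Then $R(z')$ is not gauge equivalent to $R(z)$ for any $z'\neq z$ in the disc.
\end{enumerate}
\end{theorem}
\begin{proof}
We treat $z$ as an extra coordinate annihilated by $\partial$ and $\delta$. All the above constructions apply, and their results are holomorphic in $z$.

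(a) Let $S=H_z^{-1}$, and let $L_X(\mu)=X(\mu)+\mu\circ D_X$ for a row $\mu\in\mc K(\partial)^\ell$. We have $X(S)+SD_X=-D_X^*S$, so $L_X$ preserves $\mc M$. It therefore defines a derivation of $\mc N=\Lambda\mc M$, which commutes with $\partial$ and restricts to the Lie derivative on $\Omega$. By Proposition \ref{prop:trans}(a) it commutes with $\delta$.

Write $L_X\sigma=\psi\sigma+b$, where $\psi$ is a matrix of functions and $b$ is a column of $1$-forms on the jet space. Applying $L_X$ to \eqref{eq:MC}, we find that $\psi$ takes values in derivations of $\mf g_z$, and that $\dd\psi=-\ad b$, $\dd b=0$. Hence $b=\dd V$, and $\Delta_z=\psi+\ad V$ is constant. The coefficient of $\dd x$ in $L_X\sigma=\psi\sigma+b$ gives
$$
X(R)=\partial V+[R,V]+\Delta_zR\,,
$$
which is the required equation.

(b) Here gauge equivalence is the relation in Theorem \ref{thm:main}(c). Let $\varrho(z)=(\partial+\ad R(z))^{-1}D_{R(z)}$. Since $H_z$ is differential, $\mc M=\mc D^\ell H_z^{-1}$, so $\varrho(z)H_z$ is a differential operator for all $z$ in the disc. If $R(z)$ and $R(z')$ are gauge equivalent, then $\varrho(z)=\phi\varrho(z')+a$, with $\phi$ a matrix of functions and $a$ a differential operator. By \eqref{eq:main}, $H_z^{-1}H_{z'}=1+(z-z')H_z^{-1}K$ is then a differential operator, a contradiction.
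\end{proof}

\section{Deformations of structures of hydrodynamic type}

So far we had to pass to a generic point of the jet space and to allow dependence on $x$. In this section we consider formal dispersive deformations, for which neither is needed.

\subsection{The Darboux theorem}

Let now $U\subset\mb C^\ell$ be a polydisc, which we may shrink around its center. Let $\mc V=\bigoplus_k\mc V_k$ be the algebra of polynomials in $u_i^{(n)}$, $n\geq1$, with coefficients holomorphic on $U$. We let
$$
\deg u_i^{(n)}=n\,,\quad\deg\partial=\deg\delta=1\,,\quad\deg\rho=0\,,\quad\deg\epsilon=-1\,.
$$
All functions, forms and operators below are homogeneous formal power series in $\epsilon$, with coefficients defined over $\mc V$. Lemmas \ref{lem:exact}, \ref{lem:move} and \ref{lem:courant} hold in this setting, with the same proofs.

We consider operators
\begin{equation}\label{eq:hydro}
H=H_0+W\circ(\partial+A)^{-1}\circ W^T\,.
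\end{equation}
Here $H_0$ is a skewadjoint differential operator, $W$ is an $\ell\times m$ matrix of functions, $A$ is a skewsymmetric $m\times m$ matrix of functions, and all three have degree $1$. At $\epsilon=0$ the coefficient of $\partial$ in $H_0$ is a symmetric matrix $g(u)$, which we assume to be invertible. For $A=0$ we get the weakly non-local operators of \cite{MN01}. If moreover $\epsilon=0$, we get \eqref{eq:fer}, where the $w_a$ are the columns of $W$.

The operator $H^{-1}$ has the presentation
\begin{equation}\label{eq:block}
S_0=0\,,\qquad\xi=\begin{pmatrix}1\\0\end{pmatrix},\qquad
C=\begin{pmatrix}H_0&W\\-W^T&\partial+A\end{pmatrix}.
\end{equation}
We say that \eqref{eq:hydro} is a \emph{Poisson structure} if $T\equiv0$ for this presentation. This is the usual form of the Jacobi identity. Indeed, if $\rho=(\theta,r)$, the relations of $\mc N$ are $\delta u=H_0\theta+Wr$ and $(\partial+A)r=W^T\theta$. Thus $T$ is, up to a factor, the Schouten bracket $[H,H]$ computed with the non-local odd variables $r$, cf.\ \cite{LV20}. By Lemma \ref{lem:courant}, $T$ also gives the LHS of \eqref{eq:courant}.

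\begin{theorem}\label{thm:darboux}
Let \eqref{eq:hydro} be a Poisson structure. After shrinking $U$, there exists a column $R$ of $\ell+m$ functions of degree $0$, such that $R_0=R|_{\epsilon=0}:U\to\mb C^{\ell+m}$ is an immersion and
\begin{equation}\label{eq:darboux}
H^{-1}=D_R^*\circ\partial^{-1}\circ D_R\,.
\end{equation}
That is, $H$ is the Dirac reduction of the constant structure $\partial$ to $v=R$. Conversely, every such $R$ for which $D_{R_0}^TD_{R_0}$ is invertible defines, by \eqref{eq:darboux}, a Poisson structure of the form \eqref{eq:hydro}.
\end{theorem}

The proof relies on two lemmas, which replace Lemmas \ref{lem:minimal} and \ref{lem:inj}.

\begin{lemma}\label{lem:normal}
Let $C$ be a skewadjoint operator of degree $1$, in which the coefficient of $\partial$ at $\epsilon=0$ is invertible. After shrinking $U$, there is an invertible operator $Q$ of degree $0$ such that $QCQ^*=\partial+A$, with $A$ a skewsymmetric matrix of functions.
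\end{lemma}
\begin{proof}
A matrix $Q(u)$ brings $C|_{\epsilon=0}$ to the form $\nabla_0=\partial+A_0$. Suppose that $C$ has the required form modulo $\epsilon^k$, and let $C_k$ be the coefficient of $\epsilon^k$. Division with remainder gives $\frac12C_k=L\nabla_0+M$, with $M$ of order zero. Then $C_k=L\nabla_0+\nabla_0L^*+M-M^T$. So $Q=1-\epsilon^kL$ brings $C$ to the required form modulo $\epsilon^{k+1}$.
\end{proof}

\begin{lemma}\label{lem:inj2}
Let $M$ be a square matrix of functions of degree $1$. Then $\partial+M$ is injective on columns of forms, including functions, of positive degree. For a presentation with $C=\partial+A$, it is also injective on columns with entries in $\mc N$ of positive degree.
\end{lemma}
\begin{proof}
Taking the lowest coefficient in $\epsilon$, we may assume that $\epsilon=0$. For $q$-forms with $q\geq1$ we apply Lemma \ref{lem:inj}. Let $f\neq0$ be a column of functions of positive degree, and let $n\geq1$ be the highest order of a derivative on which it depends. Then $\partial f$ depends on some $u_i^{(n+1)}$, while $Mf$ does not. This proves the first claim. For a column over $\mc N$ annihilated by $\partial+M$, the coefficients of the monomials of top degree in $\rho$ satisfy an equation of the type just considered. Hence they vanish.
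\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:darboux}]
By Lemmas \ref{lem:normal} and \ref{lem:move}, we can replace \eqref{eq:block} by a presentation $(0,\xi,\partial+A)$ of size $\ell+m$, with a new matrix $A$, for which $T=\partial Y$. At $\epsilon=0$, $\xi$ is a matrix of functions on $U$ of rank $\ell$. Since $\deg T=2$, we may assume that $\deg Y=1$.

As in Proposition \ref{prop:trans}, we set $\delta\rho=\grad Y$, so that \eqref{eq:deltarho} and \eqref{eq:commute} hold. By Lemma \ref{lem:inj2} we have $\delta^2=0$. Since $T$ has no term cubic in $\rho$, the coefficients of the cubic term of $Y$ are annihilated by an operator of the form $\partial+M$. They have degree $1$, so they vanish by Lemma \ref{lem:inj2}. Thus $\delta\rho=F-\Gamma\rho$, and $\delta^2=0$ gives $\delta\Gamma+\Gamma\Gamma=0$.

At $\epsilon=0$, $\Gamma$ is a flat orthogonal connection on the polydisc $U$, so it can be removed by an orthogonal change of $\rho$. If $\Gamma=\epsilon^k\Gamma_k+\dots$ with $k\geq1$, then $\Gamma_k$ is closed. Hence $\Gamma_k=\delta f$ for a skewsymmetric matrix $f$, and it is removed by the change $\rho\mapsto\exp(\epsilon^kf)\rho$. So we may assume that $\Gamma=0$.

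Now \eqref{eq:commute} gives $\delta A=0$. Thus $A$ is constant and of degree $1$, i.e. $A=0$. Moreover $\delta F=0$ and $\delta\xi=\partial F$. By the Poincar\'e lemma,
$$
F=-\delta a\,,\qquad\xi+\partial a=\delta R\,,
$$
where $a$ and $R$ have degree $0$. A $1$-form of degree $0$ vanishes at $\epsilon=0$, so $R_0$ is an immersion. The move defined by $a$ gives a presentation $(S_1,D_R,\partial)$, whose $3$-form is $\delta\omega(S_1)$. Hence $\delta\omega(S_1)=\partial Y_1$ with $\deg Y_1=1$. By \eqref{eq:grad} and Lemma \ref{lem:inj2}, $Y_1$ does not involve $\rho$. By Lemma \ref{lem:exact}, $S_1=D_P-D_P^*$. Here $\deg P=-1$, so $P$ is divisible by $\epsilon$.

It remains to absorb $S_1$ in $R$. Let $b$ be a column of $\ell+m$ functions of degree $-1$. Replacing $R$ by $R+\partial b$ adds to $D_R^*\partial^{-1}D_R$ the differential operator $D_R^*D_b-D_b^*D_R-D_b^*\partial D_b$. Its $2$-form is congruent to
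\begin{equation}\label{eq:absorb}
-\delta\big(b\cdot\delta(R+\tfrac12\partial b)\big)\,.
\end{equation}
So it suffices to solve the equation $D_{R+\frac12\partial b}^*\,b=P$. This can be done order by order in $\epsilon$, because $b$ is divisible by $\epsilon$ and the matrix $D_{R_0}^T$ has a right inverse. This proves \eqref{eq:darboux}.

Conversely, given $R$, let the columns of $\nu(u)$ be an orthonormal normal frame of the immersion $R_0$. The operator $Q=(D_R\,|\,\nu)$ is invertible. The presentation $(0,D_R,\partial)$ has $T=0$, and a move takes it to $\big(0,\binom10,Q^{-1}\partial\,(Q^*)^{-1}\big)$. At $\epsilon=0$, the coefficient of $\partial$ in the last operator is $\diag(g,1)$, where $g^{-1}=D_{R_0}^TD_{R_0}$.

Moves by block matrices $\left(\begin{smallmatrix}1&*\\0&*\end{smallmatrix}\right)$ do not change $\xi=\binom10$. Using them, we first bring the lower right block to the form $\partial+A$ by Lemma \ref{lem:normal}. Then we replace the upper right block by its remainder on division by $\partial+A$. The result has the form \eqref{eq:block}, and $T\equiv0$ by Lemma \ref{lem:move}.
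\end{proof}

\begin{remark}
For $m=0$ the map $R$ is a Miura transformation taking $H$ to $\partial$, and we recover the theorem of \cite{Get02,DMS05,DZ01}. For $\epsilon=0$ and $A=0$ we recover the theorem of \cite{Fer92}.
\end{remark}

\subsection{Infinitesimal deformations}

Let $H$ be a Poisson structure of the form \eqref{eq:fer}, with $g$ invertible, and let $k\geq1$. Replace $\epsilon$ by a parameter $t$ of degree $-k$, with $t^2=0$. An \emph{infinitesimal deformation of order $k$} is an operator $\dot H$ such that $H+t\dot H$ is a Poisson structure of the form \eqref{eq:hydro}, obtained by deforming $H_0$, $W$ and $A=0$. It is \emph{trivial} if $\dot H$ is the Lie derivative of $H$ along some $Z\in\mc V_k^\ell$.

\begin{corollary}\label{cor:inf}
Suppose that $w_1,\dots,w_m$ are linearly independent over $\mb C$, and that $U$ is sufficiently small. Then the space of infinitesimal deformations of order $k$, modulo the trivial ones, is isomorphic to the cokernel of the map
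$$
\mc V_{k-1}\to(\mc V_k/\partial\mc V_{k-1})^m\,,\qquad
f\mapsto\Big(\int w_a\cdot\frac{\delta f}{\delta u}\Big)_{a=1}^m\,.
$$
Every infinitesimal deformation extends to all orders.
\end{corollary}
\begin{proof}
The proof of Theorem \ref{thm:darboux} applies verbatim to the parameter $t$. At $t=0$ it gives an immersion $R$ and a matrix of functions $Q=(D_R\,|\,\nu)$ such that $QCQ^T=\partial$. Comparing coefficients, we see that $\nu$ is an orthonormal normal frame and that
\begin{equation}\label{eq:weingarten}
\partial(\nu)=D_RW\,.
\end{equation}
By the theorem, the infinitesimal deformations of $S=H^{-1}$ are exactly the operators
$$
\dot S=D_{\dot R}^*\partial^{-1}D_R+D_R^*\partial^{-1}D_{\dot R}\,,\qquad\dot R\in\mc V_k^{\ell+m}\,.
$$
Each of them is extended to all orders by $R+\epsilon^k\dot R$. The Lie derivative along $Z$ corresponds to $\dot R=D_RZ$. Hence the space in question is the quotient of $\mc V_k^m$ by the elements $\nu^T\dot R$ for which $\dot S=0$.

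We note that the differentials of the components $R_j$ are linearly independent over $\mb C$. Indeed, if a constant vector $n$ is everywhere normal, then $n=\nu c$ with $c=\nu^Tn$. By \eqref{eq:weingarten}, $c$ is constant and $Wc=0$. Hence $c=0$.

Let $\chi_j=\frac{\delta\dot R_j}{\delta u}$ and $\kappa_j=\frac{\partial R_j}{\partial u}$. The negative order part of $\dot S$ is
$$
\sum_j\big(\chi_j\,\partial^{-1}\circ\kappa_j^T+\kappa_j\,\partial^{-1}\circ\chi_j^T\big)\,.
$$
By the Wronskian criterion of linear independence, it vanishes only if the tensor $\sum_j(\chi_j\otimes\kappa_j+\kappa_j\otimes\chi_j)$, taken over $\mb C$, is zero. Since $\deg\chi_j=k>0=\deg\kappa_j$, and the $\kappa_j$ are linearly independent, this forces $\chi_j=0$ for all $j$.

Thus $\dot S=0$ implies $\dot R=\partial b$, with $b\in\mc V_{k-1}^{\ell+m}$. For such $\dot R$, by \eqref{eq:absorb} and Lemma \ref{lem:exact}, we have $\dot S=0$ if and only if $D_R^Tb=\frac{\delta f}{\delta u}$ for some $f\in\mc V_{k-1}$. In this case \eqref{eq:weingarten} gives
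$$
\nu^T\dot R=\partial(\nu^Tb)-W^T\frac{\delta f}{\delta u}\,.
$$
Since $\nu^Tb$ and $f$ can be chosen arbitrarily, the claim follows.
\end{proof}

\begin{remark}
If $g$ has non-zero constant curvature, then $m=1$ and $w_1$ is a constant multiple of $u'$, so the map in Corollary \ref{cor:inf} is zero. The non-trivial infinitesimal deformations of order $k$ are then parametrized by the non-zero elements of $\mc V_k/\partial\mc V_{k-1}$, and such elements exist for every $k\geq2$. Thus the triviality theorem for local structures fails in the non-local case, while its formulation in Theorem \ref{thm:darboux} remains true. This is consistent with \cite{LZ11}, where reciprocal transformations are also allowed.
\end{remark}

\end{document}
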